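# Channels with cost constraints: a short proof of the dispersion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kostina and Verdú on the maximum coding rate of a discrete memoryless channel with a cost constraint. It includes their $\frac12\log n+O(1)$ bound on the third-order term, their achievability bound, and the case of zero dispersion. The converse uses a mixture of just two product output distributions, the optimal one and a small tilt of it, with the direction of the tilt supplied by Farkas' lemma. It needs neither a net of output distributions nor the quadratic decay of mutual information near its maximum.

## I. Introduction

Let $M^\star(n,\epsilon,\beta)$ be the largest size of a code of length $n$ for a discrete memoryless channel (DMC), with average error probability at most $\epsilon$ and with every codeword costing at most $\beta$ per letter. The subject of this paper is the remainder $\theta(n)$ in

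$$\log M^\star(n,\epsilon,\beta)=nC(\beta)-\sqrt{nV(\beta)}\,Q^{-1}(\epsilon)+\theta(n),\tag{1}$$

where $C(\beta)$ and $V(\beta)$ are the capacity-cost and dispersion-cost functions, and $Q$ is the standard Gaussian tail function.

Without cost constraints, the expansion goes back to Strassen [1] and Polyanskiy, Poor and Verdú [2]. Tomamichel and Tan [3] showed that $\theta(n)\le\frac12\log n+O(1)$ when the dispersion is positive. With a cost constraint, Hayashi [4] proved $\theta(n)=o(\sqrt n)$, and Moulin [5] found the third-order term for constant composition codes under regularity conditions. Kostina and Verdú [6, Theorem 4] proved the bound $\frac12\log n+O(1)$ for arbitrary cost-constrained codes, along with a logarithmic lower bound and an $O(n^{1/3})$ upper bound at zero dispersion.

The converses in [3], [6] mix product distributions over a net of the output simplex that grows with $n$, and they treat input types near to and far from the optimum separately. The proof in [6] also develops a general theorem on minimizing a cdf over a metric space. Both rely on the quadratic decay of mutual information away from its maximizers. That property is delicate: Cao and Tomamichel [7] and Nakiboğlu and Cheng [8] identified gaps in its proofs in [1], [2] and supplied complete ones. A weighted family of references and a quadratic estimate also appear in recent work on classical-quantum channels [9].

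In this paper we prove all of [6, Theorem 4] with the auxiliary output distribution

$$R(y^n)=\frac12\prod_{i=1}^n q(y_i)+\frac12\prod_{i=1}^n q(y_i)\bigl(1+hf(y_i)\bigr),\tag{2}$$

where $q$ is the optimal output distribution, $f$ is a fixed function, and $h\to0$. Relative to $q$, both the mean and the variance of the information density are linear in the type of the codeword. Linear programming duality therefore provides one function $f$ such that any codeword with a more favorable variance than the optimal input loses a proportional amount of mean under the tilt. Positive and zero dispersion differ only in the choice of $h$.

Several ingredients have precedents. Moulin [10] used corrections of order $n^{-1/2}$ to the optimal distributions in his analysis of the fourth-order term. Closest to our argument, Fang and Song [11, Sec. 9.2] prove a converse for unconstrained exotic channels, which have zero dispersion, using a tilted output distribution and a uniform Berry–Esseen estimate similar to Lemma 1 below. Zong [12, Sec. 4.2] perturbs an output distribution by the dual solution of a linear program in a converse for error exponents with feedback. The contribution here is the use of the linear inequality in Theorem 2 together with the two-term mixture (2), which covers every admissible codeword and both dispersion regimes in one computation.

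Section II collects the single-letter facts. Section III proves two standard nonasymptotic bounds. Section IV states the main theorem, whose proof is completed in the appendices. Apart from elementary properties of mutual information, the only results quoted are Farkas' lemma, the Berry–Esseen theorem and Stirling's formula. Logarithms are natural.

## II. $\mathsf b$-tilted information density

Fix a channel $W(y|x)=W_x(y)$ from a finite set $\mathcal A$ to a finite set $\mathcal B$, a cost function $\mathsf b\colon\mathcal A\to[0,\infty]$, and a finite $\beta>\min_x\mathsf b(x)$. Inputs of infinite cost can never be used, so we delete them. We then delete the outputs that no input can produce.

For a function $g$ and a distribution $P$ on the same set, write $g(P)=\sum_xP(x)g(x)$. An input distribution $P$ has output distribution $PW$ and mutual information $I(P)$. Let

$$\mathcal P=\{P:\mathsf b(P)\le\beta\},\qquad C=C(\beta)=\max_{P\in\mathcal P}I(P).\tag{3}$$

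Fix a maximizer $P^\star$, let $q=P^\star W$, and let $(X^\star,Y^\star)$ have distribution $P^\star(x)W(y|x)$.

The function $C(\cdot)$ is concave and nondecreasing. Let $\lambda=C'(\beta)$, or any supergradient if the derivative does not exist. Then $\lambda\ge0$, and every distribution $P$ on $\mathcal A$ satisfies

$$I(P)\le C+\lambda(\mathsf b(P)-\beta).\tag{4}$$

We will also use the identity, valid for any distribution $r$ on $\mathcal B$,

$$\sum_xP(x)D(W_x\|r)=I(P)+D(PW\|r).\tag{5}$$

The information density and the $\mathsf b$-tilted information density of [6] are

$$\imath(x;y)=\log\frac{W(y|x)}{q(y)},\qquad \jmath(x;y)=\imath(x;y)-\lambda(\mathsf b(x)-\beta).\tag{6}$$

With $Y\sim W_x$, denote

$$d(x)=\mathbb E[\imath(x;Y)]=D(W_x\|q),\qquad v(x)=\operatorname{Var}[\imath(x;Y)],\qquad V=v(P^\star).\tag{7}$$

Thus $d(P)$ and $v(P)$ are linear in $P$, and $d(P^\star)=C$. The following optimality conditions are well known (cf. [6, Theorem 1 and Corollary 2]).

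**Theorem 1.** *The distribution $q$ is positive on $\mathcal B$, and for all $x\in\mathcal A$,*

$$d(x)\le C+\lambda(\mathsf b(x)-\beta),\tag{8}$$

*with equality on the support of $P^\star$. Consequently,*

$$d(P)\le C\quad\text{for all }P\in\mathcal P,\tag{9}$$

$$\mathbb E[\jmath(X^\star;Y^\star)]=C,\qquad\operatorname{Var}[\jmath(X^\star;Y^\star)]=V.\tag{10}$$

*Proof.* See Appendix A. ∎

The next result provides the function $f$ in (2).

**Theorem 2.** *Fix $z\in\mathbb R$. Suppose that $zv(P)\le zV$ for every maximizer $P$ in (3), as is the case if $P^\star$ is unique. Then there exist $\mu\ge0$ and $f\colon\mathcal B\to\mathbb R$ with $f(q)=0$ such that*

$$z\,(v(P)-V)\le\mu\,(C-d(P))+f(PW)\quad\text{for all }P\in\mathcal P.\tag{11}$$

*Proof.* The affine form of Farkas' lemma [13, Corollary 7.1h] states the following. Let $g,a_1,\dots,a_m$ be affine functions on a Euclidean space. If the system $a_1\le0,\dots,a_m\le0$ has a solution and $g\le0$ at all its solutions, then $g\le\sum_j\mu_ja_j$ everywhere, for some $\mu_j\ge0$.

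Take the system consisting of the finitely many affine inequalities that define $\mathcal P\subset\mathbb R^{\mathcal A}$, together with

$$C-d(P)\le0,\qquad PW(y)-q(y)\le0\quad(y\in\mathcal B).\tag{12}$$

It is solved by $P^\star$. Any solution has $PW=q$, since both sides sum to one, and so $I(P)=d(P)\ge C$ by (5). Every solution is therefore a maximizer in (3), and satisfies $g(P):=z(v(P)-V)\le0$.

Apply Farkas' lemma, and let $\mu$ and $\mu_y$ be the multipliers of the inequalities (12). The remaining terms are nonpositive on $\mathcal P$, so for $P\in\mathcal P$,

$$g(P)\le\mu\,(C-d(P))+\sum_y\mu_y\bigl(PW(y)-q(y)\bigr).$$

This is (11) with $f(y)=\mu_y-\sum_{y'}q(y')\mu_{y'}$. ∎

*Example 1.* If the rows of $W$ are linearly independent, one can take $\mu=0$ and let $f$ solve the linear equations $f(W_x)=z(v(x)-V)$, $x\in\mathcal A$. Averaging them over $P^\star$ gives $f(q)=0$, and (11) holds with equality.

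## III. Nonasymptotic bounds

Call $x^n\in\mathcal A^n$ *admissible* if $\frac1n\sum_i\mathsf b(x_i)\le\beta$, that is, if its type (empirical distribution) lies in $\mathcal P$. A superscript $n$ on a distribution or a channel denotes its $n$-fold product.

**Definition 1.** An $(n,M,\epsilon,\beta)$ code consists of an encoder and a decoder, both possibly randomized, that convey one of $M$ equiprobable messages over $W^n$ with error probability at most $\epsilon$, using a channel input that is almost surely admissible. The largest such $M$ is $M^\star(n,\epsilon,\beta)$.

The first bound is Wolfowitz's [14].

**Theorem 3 (Converse).** *Let $R$ be a positive distribution on $\mathcal B^n$, let $\tau\in\mathbb R$, and let $\delta>0$. Suppose that for every admissible $x^n$, with $Y^n\sim W^n(\cdot|x^n)$,*

$$\mathbb P\left[\log\frac{W^n(Y^n|x^n)}{R(Y^n)}\le\tau\right]\ge\epsilon+\delta.\tag{13}$$

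*Then $\log M^\star(n,\epsilon,\beta)\le\tau+\log\frac1\delta$.*

*Proof.* Take an $(n,M,\epsilon,\beta)$ code with decoder $\psi(m|y^n)$. Consider the event that decoding is correct and $W^n(Y^n|X^n)\le e^\tau R(Y^n)$. Its probability is at least $\delta$ by (13), and at most $\frac1M\sum_{m,y^n}e^\tau R(y^n)\psi(m|y^n)=e^\tau/M$. ∎

The second is a standard weakening of the random-coding union bound [2]. The device of writing it as a single probability by means of an auxiliary random variable is also known; see, e.g., [15].

**Theorem 4 (Achievability).** *Let $T$ be a set of admissible sequences with $\pi=P^{\star n}(T)>0$. Let $X^n$ have distribution $P^{\star n}$ conditioned on $T$, let $Y^n$ be the channel output, and let $E$ be an independent exponential random variable with mean one. If*

$$\mathbb P\left[\sum_{i=1}^n\imath(X_i;Y_i)-E\le\tau\right]\le\epsilon,\tag{14}$$

*then $\log M^\star(n,\epsilon,\beta)\ge\tau+\log\pi$.*

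*Proof.* Draw $M=\lceil\pi e^\tau\rceil$ independent codewords distributed as $X^n$, and decode by maximum likelihood. Condition on the transmitted word $x^n$ and the output $y^n$, and put $s=\sum_i\imath(x_i;y_i)$. The distribution of any other codeword $\bar X^n$ is at most $P^{\star n}/\pi$ pointwise, so Markov's inequality gives

$$\mathbb P\bigl[W^n(y^n|\bar X^n)\ge W^n(y^n|x^n)\bigr]\le\frac{q^n(y^n)}{\pi\,W^n(y^n|x^n)}=\frac{e^{-s}}{\pi}.$$

Since $M-1\le\pi e^\tau$, the conditional error probability is at most $\min\{1,e^{\tau-s}\}=\mathbb P[s-E\le\tau]$. By (14), its average is at most $\epsilon$, so some codebook has error probability at most $\epsilon$. ∎

## IV. Asymptotic analysis

### A. Assumptions

We keep the setting of Sections II and III: a stationary memoryless channel with finite alphabets, an additive cost constrained on every codeword, and $\beta>\min_x\mathsf b(x)$. All of these are among the hypotheses of [6, Theorem 4].

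Fix $0<\epsilon<1$, let $\Phi=1-Q$, and put $z=\Phi^{-1}(\epsilon)=-Q^{-1}(\epsilon)$. Constants implied by $O(\cdot)$ depend only on $W,\mathsf b,\beta,\epsilon$ and the fixed choices of $P^\star,\mu,f$. In particular, they never depend on a codeword.

### B. Dispersion

**Theorem 5** (Kostina and Verdú [6, Theorem 4])**.** *Assume that $P^\star$ is unique. Then*

$$\log M^\star(n,\epsilon,\beta)=nC(\beta)-\sqrt{nV(\beta)}\,Q^{-1}(\epsilon)+\theta(n),\tag{15}$$

$$C(\beta)=\mathbb E[\jmath(X^\star;Y^\star)],\qquad V(\beta)=\operatorname{Var}[\jmath(X^\star;Y^\star)],\tag{16}$$

*where*

$$\theta(n)\ge-\tfrac12\bigl(|\operatorname{supp}P^\star|-1\bigr)\log n+O(1),\tag{17}$$

*and:*

*a) if $V(\beta)>0$, then*

$$\theta(n)\le\tfrac12\log n+O(1);\tag{18}$$

*b) if $V(\beta)=0$, then*

$$\theta(n)\le O(n^{1/3}).\tag{19}$$

*Proof.* By (10), the mean and the variance in (16) are $C$ and $V$. Both directions use the quantile estimate of Appendix B.

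*Converse.* Appendix C proves (18) and (19) by applying Theorem 3 to the mixture (2), with $f$ from Theorem 2.

*Achievability.* Appendix D proves (17) by applying Theorem 4 to a type class obtained by rounding $P^\star$. ∎

*Remark 1.* Since $\theta(n)=o(\sqrt n)$ and $Q^{-1}(\epsilon)^2\sim2\log\frac1\epsilon$ as $\epsilon\to0$, the variance in (16) equals the operationally defined dispersion-cost function,

$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac{(nC-\log M^\star(n,\epsilon,\beta))^2}{2n\log(1/\epsilon)}.$$

Since (15) holds for every $\epsilon<1$, it also implies the strong converse for the cost-constrained DMC.

*Remark 2.* Uniqueness enters only through the hypothesis of Theorem 2. By (5) and (9), $I(P)\le C-D(PW\|q)$ on $\mathcal P$, so all maximizers in (3) share the same $q$ and hence the same function $v$. Theorem 5 therefore holds without uniqueness if $P^\star$ is chosen among them to minimize $v(P)$ when $\epsilon\le\frac12$ and to maximize it when $\epsilon>\frac12$. This extension is noted in [6].

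*Remark 3.* Under further regularity conditions, Kostina and Verdú conclude that $\theta(n)=\frac12\log n+O(1)$ by combining (18) with the achievability result of Moulin [5]. We do not reprove Moulin's result, nor do we treat the extensions in [6] to abstract alphabets and joint source-channel coding.

## V. Conclusion

Once the optimal output distribution is fixed, the dispersion-cost function is the value of a linear program, and a dual solution of that program gives a direction in which to tilt the output distribution. Mixing the tilted and untilted product distributions costs only $\log2$ in the converse. This suffices for both the $\frac12\log n$ bound at positive dispersion and the $n^{1/3}$ bound at zero dispersion.

## Appendix A. Proof of Theorem 1

Fix $x\in\mathcal A$ and $0<s<1$. Let $P_s=(1-s)P^\star+s\delta_x$, where $\delta_x$ is the point mass at $x$, and let $r_s=P_sW$. Then

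$$(1-s)C+sD(W_x\|r_s)\le\sum_aP_s(a)D(W_a\|r_s)\tag{20}$$

$$=I(P_s)\tag{21}$$

$$\le C+s\lambda(\mathsf b(x)-\beta),\tag{22}$$

where

- (20) and (21) apply (5) to $P^\star$ and to $P_s$, respectively;
- (22) uses (4), $\lambda\ge0$ and $\mathsf b(P^\star)\le\beta$.

Hence $D(W_x\|r_s)\le C+\lambda(\mathsf b(x)-\beta)$. As $s\to0$ we have $r_s\to q$, so this bound forces $q(y)>0$ whenever $W(y|x)>0$, and it gives (8) in the limit. Every output is reachable from some $x$, so $q$ is positive.

Averaging (8) over $P\in\mathcal P$ gives (9). Since $d(P^\star)=C$, the inequality (8) cannot be strict on the support of $P^\star$. For $x$ in that support and $Y\sim W_x$, the variable $\jmath(x;Y)$ therefore has mean $C$ and variance $v(x)$. The laws of total expectation and total variance give (10). ∎

## Appendix B. Auxiliary result on the quantiles of a sum

Let $S=\sum_iZ_i$ be a finite sum of independent random variables with finite third moments. Denote its mean by $m$ and its standard deviation by $\sigma$. The Berry–Esseen theorem [16, Sec. XVI.5, Theorem 2] states that if $\sigma>0$, then for all real $s$,

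$$\bigl|\mathbb P[S\le m+\sigma s]-\Phi(s)\bigr|\le\frac6{\sigma^3}\sum_i\mathbb E|Z_i-\mathbb EZ_i|^3.\tag{23}$$

The following consequence requires no lower bound on $\sigma$.

**Lemma 1.** *For $L>0$ and $0<\eta\le\frac12$ there is a constant $K=K(L,\eta)$ with the following property. If*

$$\mathbb E|Z_i-\mathbb EZ_i|^3\le L\operatorname{Var}[Z_i]\quad\text{for all }i,\tag{24}$$

*then for all $p\in[\eta,1-\eta]$,*

$$\mathbb P\bigl[S\le m+\sigma\Phi^{-1}(p)-K\bigr]\le p\le\mathbb P\bigl[S\le m+\sigma\Phi^{-1}(p)+K\bigr].\tag{25}$$

Note that (24) holds whenever $|Z_i-\mathbb EZ_i|\le L$ almost surely.

*Proof.* Put $\sigma_0=12L/\eta$. If $\sigma\ge\sigma_0$, the numbers $p_\pm=p\pm6L/\sigma$ lie in $[\eta/2,1-\eta/2]$, where $\Phi^{-1}$ has a finite Lipschitz constant $\Lambda$. By (23) and (24),

$$\mathbb P\bigl[S\le m+\sigma\Phi^{-1}(p_-)\bigr]\le p\le\mathbb P\bigl[S\le m+\sigma\Phi^{-1}(p_+)\bigr].$$

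Since $\sigma|\Phi^{-1}(p_\pm)-\Phi^{-1}(p)|\le6L\Lambda$, any $K\ge6L\Lambda$ works.

If $\sigma<\sigma_0$, Chebyshev's inequality gives $\mathbb P[|S-m|\ge\sigma_0/\sqrt\eta]\le\eta$, so any $K\ge\sigma_0(\eta^{-1/2}+|\Phi^{-1}(\eta)|)$ works. ∎

## Appendix C. Proof of the converse part of Theorem 5

Take $\mu$ and $f$ from Theorem 2 with $z=\Phi^{-1}(\epsilon)$. Put $F=\max_y|f(y)|$ and

$$h=\begin{cases}(nV)^{-1/2},&V>0,\\ n^{-1/3},&V=0.\end{cases}\tag{26}$$

Let $n$ be large enough that $hF\le\frac12$, $h\mu\le1$ and $p:=\epsilon+n^{-1/2}\le\frac{1+\epsilon}2$. Because $f(q)=0$, the function $R$ in (2) is a positive probability distribution.

Fix an admissible $x^n$, with type $P\in\mathcal P$, and let $Y^n\sim W^n(\cdot|x^n)$. Define

$$u=z\,(v(P)-V),\qquad t=\begin{cases}h,&u>0,\\0,&u\le0,\end{cases}\qquad S=\sum_{i=1}^n\bigl(\imath(x_i;Y_i)-tf(Y_i)\bigr).$$

For either value of $t$, we have $R(y^n)\ge\frac12\prod_iq(y_i)(1+tf(y_i))$. Since $\log(1+a)\ge a-a^2$ for $|a|\le\frac12$,

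$$\log\frac{W^n(Y^n|x^n)}{R(Y^n)}\le S+nh^2F^2+\log2.\tag{27}$$

The mean of $S$ is

$$m=nd(P)-ntf(PW)\tag{28}$$

$$\le nC-nt\bigl[\mu(C-d(P))+f(PW)\bigr]\tag{29}$$

$$\le nC-ntu,\tag{30}$$

where

- (29) uses $C-d(P)\ge0$, from (9), and $t\mu\le1$;
- (30) is Theorem 2.

The sum $\sum_i\imath(x_i;Y_i)$ has variance $nv(P)$, and $\sum_itf(Y_i)$ has variance at most $nh^2F^2$. By the triangle inequality in $L^2$, the standard deviation $\sigma$ of $S$ satisfies

$$\bigl|\sigma-\sqrt{nv(P)}\bigr|\le Fh\sqrt n\le F(1+nh^2).\tag{31}$$

The terms of $S$ are independent and almost surely bounded, uniformly in $n$ and $x^n$. Hence Lemma 1 applies with a fixed $K$, and $\sigma=O(\sqrt n)$. Since $\Phi^{-1}(p)=z+O(n^{-1/2})$, we have $\sigma\Phi^{-1}(p)=\sigma z+O(1)$. Combining (25), (27), (30) and (31), we find that with probability at least $\epsilon+n^{-1/2}$,

$$\log\frac{W^n(Y^n|x^n)}{R(Y^n)}\le nC+z\sqrt{nV}+\Delta+O(1+nh^2),\tag{32}$$

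where

$$\Delta=z\sqrt n\,\bigl(\sqrt{v(P)}-\sqrt V\bigr)-ntu.\tag{33}$$

It remains to bound $\Delta$.

- If $u\le0$, then $t=0$ and the first term of (33) has the sign of $u$, so $\Delta\le0$.
- If $u>0$ and $V>0$, then by (26),
$$\Delta=\frac{\sqrt n\,u}{\sqrt{v(P)}+\sqrt V}-\frac{\sqrt n\,u}{\sqrt V}\le0.$$
- If $u>0$ and $V=0$, then $z>0$. With $s=\sqrt{nv(P)}$,
$$\Delta=z(s-hs^2)\le\frac z{4h}.$$

When $V>0$ we have $nh^2=1/V$, and when $V=0$ we have $nh^2=1/h=n^{1/3}$. Thus (13) holds for all admissible $x^n$ with $\delta=n^{-1/2}$ and

$$\tau=\begin{cases}nC+z\sqrt{nV}+O(1),&V>0,\\ nC+O(n^{1/3}),&V=0.\end{cases}$$

Theorem 3 gives $\log M^\star(n,\epsilon,\beta)\le\tau+\frac12\log n$, which proves (18) and (19). ∎

## Appendix D. Proof of the achievability part of Theorem 5

Let $k=|\operatorname{supp}P^\star|$, and let $x_0$ be a cheapest letter in that support. Put $n_x=\lfloor nP^\star(x)\rfloor$ for $x\ne x_0$, and choose $n_{x_0}$ so that $\sum_xn_x=n$. The type $P_n(x)=n_x/n$ is obtained from $P^\star$ by moving mass to $x_0$, so $P_n\in\mathcal P$. Moreover, $|n_x-nP^\star(x)|\le k$ for all $x$, and for large $n$ the supports of $P_n$ and $P^\star$ coincide.

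Let $T$ be the set of sequences of type $P_n$. With sums taken over the support, Stirling's formula $\log j!=(j+\frac12)\log j-j+O(1)$, $j\ge1$, shows that $\pi=P^{\star n}(T)$ satisfies

$$\begin{aligned}\log\pi&=\log n!-\sum_x\log n_x!+\sum_xn_x\log P^\star(x)\\&=-\frac{k-1}2\log n-\sum_xn_x\log\frac{n_x}{nP^\star(x)}+O(1)\\&=-\frac{k-1}2\log n+O(1),\end{aligned}\tag{34}$$

where the last step uses $n_x/(nP^\star(x))=1+O(1/n)$.

Given $X^n=x^n$, the distribution of $\sum_i\imath(x_i;Y_i)-E$ in Theorem 4 is the same for every $x^n\in T$. It is that of a sum of $n+1$ independent terms. The first $n$ are uniformly bounded, and $-E$ has variance one and a finite third moment, so (24) holds with $L$ independent of $n$. By the linearity of $d$ and $v$, the mean and variance of this sum are

$$m=nd(P_n)-1=nC+O(1),\qquad\sigma^2=nv(P_n)+1=nV+O(1).\tag{35}$$

Since $|\sqrt a-\sqrt{a'}|\le\sqrt{|a-a'|}$, we have $\sigma=\sqrt{nV}+O(1)$, whether or not $V$ is zero. The left inequality of (25), with $p=\epsilon$, now shows that (14) holds for

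$$\tau=m+\sigma z-K=nC+z\sqrt{nV}+O(1).$$

Theorem 4 and (34) give (17). ∎
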